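\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\atanh}{\operatorname{atanh}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{The Most Informative Two Bits:\\ Coordinate Optimality at Every Noise Level\\ and a Seven-Bit Counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be uniform on the Boolean cube and let $Y$ be its image under a memoryless binary symmetric channel with crossover probability $p$. A set of $k$ coordinates of $X$ carries $k(1-h_2(p))$ bits about $Y$. By the recently proved Courtade--Kumar theorem, no one-bit function of $X$ does better than a coordinate. We prove the corresponding statement for two bits: every function $Q$ with at most four values satisfies
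\[
 I(Q(X);Y)\le 2(1-h_2(p)),
\]
in every dimension, for every $p$, and with no balance assumption. The result follows from an entropy bound for a single noisy set that is sharp for subcubes of codimension one and two. The proof combines induction on the dimension with stationarity in the noise parameter, which reduces the problem to first-level Fourier coefficients.

We also construct, from the Nordstrom--Robinson code, a seven-bit quantizer that is more informative than seven coordinates. Thus the conjecture of Mahdavifar and Beirami, that coordinates are optimal for $2\le k\le7$, is true for $k=2$ and false for $k=7$. The cases $3\le k\le6$ remain open.
\end{abstract}

\section{Introduction}

Let $X$ consist of $n$ independent fair bits, and let $Y$ be the output of a binary symmetric channel (BSC) with input $X$ and crossover probability $p\in[0,1/2]$. For a quantizer $Q$ with at most $2^k$ values, consider the inequality
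\begin{equation}
 I(Q(X);Y)\le k(1-h_2(p)),
 \label{eq:bench}
\end{equation}
where $h_2$ is binary entropy. Projection onto $k$ coordinates gives equality. The case $k=1$ was conjectured by Courtade and Kumar~\cite{CK} and is now a theorem. Appending a fresh coordinate to a quantizer adds $1-h_2(p)$ to its information, so \eqref{eq:bench} becomes stronger as $k$ increases.

Mahdavifar and Beirami~\cite{MB} proved \eqref{eq:bench} for $k=1$, disproved it for $k\ge8$, and conjectured it for $2\le k\le7$. This paper proves \eqref{eq:bench} for $k=2$ and disproves it for $k=7$.

\subsection{Related Work}

Besides~\cite{MB}, proofs of the one-bit theorem were given by Chen et al.~\cite{Chen}, Ky and Tran~\cite{KT}, Kramer and Saglam~\cite{KS}, and OpenAI~\cite{OA1,OA2}. Its known strengthenings include a stability theorem~\cite{KTstab}, sharp contraction for randomized binary summaries~\cite{Chen,OA1}, the Hellinger inequality~\cite{OA2}, and Yu's one-sided inequalities for balanced functions~\cite{Yu78}. These results concern binary outputs.

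For larger outputs, Chandar and Tchamkerten~\cite{CT} gave counterexamples with $k\ge11$, and Huleihel and Ordentlich~\cite{HO} proved \eqref{eq:bench} when $k=n-1$. Fu, Wei, and Yeung~\cite{FWY} showed that subcubes maximize first-level Fourier weight among sets of measure $1/4$. This is the high-noise limit of our single-set bound at that measure.

Our proof draws on two of the one-bit methods. Differentiation along the noise semigroup was developed for this problem by Chen, Gohari, and Nair~\cite{CGN}, and examining an interior maximum of the gap is the last step of~\cite{MB}. Kramer and Saglam~\cite{KS} argue by induction on the dimension, with a bound equal to the strong data-processing bound minus a quadratic correction. We use their form of bound with a cubic correction. Cubic profiles that interpolate the subcube values appear in the isoperimetric work~\cite{BIM,DIR}. Lemma~\ref{lem:lattice} is in the spirit of the Friedgut--Kalai--Naor theorem~\cite{FKN}, and the induction in Lemma~\ref{lem:small} is of the kind used by Yu~\cite{YuLevel}.

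\subsection{Contributions and Organization}

Our main result, Theorem~\ref{thm:main}, bounds the contribution of each cell of a quantizer separately. Summed over two cells, it gives the bound of~\cite{KS}. For one cell of measure $1/2$, it gives the one-sided Shannon inequality of~\cite{Yu78}. Summed over four cells, it gives \eqref{eq:bench} for $k=2$, with all equality cases. We do not assume the one-bit theorem.

The new step is to apply the induction hypothesis to \emph{every} coordinate, at a correlation where the gap is stationary. Each application bounds the information growth due to one coordinate, while stationarity prescribes the total growth. Section~\ref{sec:critical} derives these conditions. Section~\ref{sec:level} bounds first-level Fourier weight, and Section~\ref{sec:main} shows that only subcubes can meet the conditions. Our second result, Theorem~\ref{thm:seven} in Section~\ref{sec:seven}, is the seven-bit counterexample. The appendix proves the scalar estimates.

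\section{Preliminaries}

\subsection{Notation}

From now on logarithms are natural, the cube is $\{-1,1\}^n$, and $\rho=1-2p$. Terminating decimals are exact, and $x_+=\max\{x,0\}$. Put $L=\log2$, $c_0=2L-1$, and
\begin{gather*}
 \phi(x)=\tfrac{1+x}2\log(1+x)+\tfrac{1-x}2\log(1-x),\qquad
 \Phi(u)=\sum_{j\ge1}\frac{u^j}{(2j+1)(j+1)},\\
 \psi(x)=\frac{2\phi(x)}x=x+x\Phi(x^2),\qquad
 \lambda(u)=\frac{-\log(1-u)}u .
\end{gather*}
Then $\psi'(x)=\lambda(x^2)$, and one coordinate carries $\phi(\rho)$ nats. With $T_\rho f(y)=\E[f(X)\mid Y=y]$ and $\Ent u=\E u\log u-\E u\log\E u$,
\begin{equation}
 I(Q(X);Y)=\sum_a\Ent\bigl(T_\rho\mathbf 1_{\{Q=a\}}\bigr).
 \label{eq:cells}
\end{equation}
For a real function $F$, let $\widehat F(i)=\E[FX_i]$ and $W(F)=\sum_i\widehat F(i)^2$. For a nonzero indicator $f$, let $\mu=\E f$ and $m_i=\widehat f(i)/\mu$.

\subsection{The Profile and the Channel Parameters}

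Define
\begin{gather*}
 J_\rho(x)=\rho^2\phi(x)-\phi(\rho x),\qquad
 g(\mu)=\tfrac23(1-\mu)(5-4\mu),\\
 P_\rho(\mu)=\rho^2\mu\log\frac1\mu-J_\rho(1)\,\mu g(\mu),\qquad
 \Delta_f(\rho)=\Ent(T_\rho f)-P_\rho(\mu).
\end{gather*}
Every indicator has $\Delta_f(0)=\Delta_f(1)=0$. Since $g(1/2)=1$ and $g(1/4)=2$, the gap $\Delta_f$ vanishes identically for subcubes of codimension one or two. It also vanishes for constants.

For $0<\rho<1$, put
\begin{gather*}
 \ell=\atanh\rho,\qquad s=\frac\rho\ell\in(0,1),\qquad
 \theta=\frac{2s}{1-\rho^2},\qquad \kappa=\theta J_\rho(1),\\
 \varepsilon=\kappa-(1-s),\qquad \delta=0.108\,s\log(1/s).
\end{gather*}
The appendix shows that
\begin{equation}
 \begin{aligned}
 0\le\varepsilon&\le\min\{0.05,\ 0.114s,\ 0.159(1-s)\},\\
 \delta&\le\min\{0.04,\ 0.108(1-s),\ 0.0756-0.0694s\}.
 \end{aligned}
 \label{eq:channel}
\end{equation}
We also use the following functions of $\mu$:
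\begin{gather*}
 \gamma=\mu(6-8\mu),\qquad y=\gamma-1=8(\mu-\tfrac14)(\tfrac12-\mu),\qquad
 B=2\log\frac1\mu-c_0g,\\
 R=sB+(1-s)g,\qquad E=\varepsilon+\delta+\kappa y,\qquad K=1+E_+ .
\end{gather*}
Differentiation gives $\partial_\rho P_\rho(\mu)=\mu\ell R$.

\subsection{Monotone Reduction}

The following compression argument is standard~\cite{CK}.

\begin{lemma}\label{lem:sort}
For every indicator $f$ there is a nondecreasing indicator $\widetilde f$ with the same mean such that $\Delta_{\widetilde f}\ge\Delta_f$. The inequality is strict on $(0,1)$ unless $\widetilde f$ arises from $f$ by reflecting coordinates.
\end{lemma}
\begin{proof}
Let $f_\pm$ be the sections of $f$ in one coordinate, and replace them by their maximum and minimum. This preserves $T_\rho(f_++f_-)$ and replaces $|T_\rho(f_+-f_-)|$ by $T_\rho|f_+-f_-|$. By convexity, $\Ent(T_\rho f)$ does not decrease. For $0<\rho<1$ it increases strictly unless $f_+-f_-$ has constant sign, in which case the step is the identity or a reflection. Each nontrivial step increases $\sum_i\widehat f(i)$, so the process terminates.
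\end{proof}

\section{Coordinate Bounds at a Critical Correlation}
\label{sec:critical}

Fix $\rho,\mu\in(0,1)$. On $[0,1]$, define
\[
 r(z)=\frac{\sinh(\ell z)}{\sinh\ell},\qquad
 N(z)=\int_0^z\lambda(r(x)^2)\,dx .
\]
The function $N$ is convex, and $N'\ge1$. Call $(m,z)\in(0,1]^2$ \emph{admissible} if
\begin{gather}
 N(z)\le s\psi(m)+\kappa\gamma m,\label{eq:A1}\\
 \theta J_\rho(m)\le\kappa\gamma m^2,\qquad
 mz\le\frac{m\atanh(\rho m)}\ell+\kappa\gamma m^2-\theta J_\rho(m).\label{eq:A2}
\end{gather}
Sums involving $z_i$ below omit coordinates with $m_i=0$.

\begin{lemma}[Critical correlation]\label{lem:critical}
Suppose that $\Delta\le0$ for all indicators in dimension $n-1$. Let $f$ be a nonconstant nondecreasing indicator in dimension $n$ with $\Delta_f(\rho)\ge0$ and $\Delta_f'(\rho)=0$. Then there are admissible pairs $(m_i,z_i)$ with $\sum_im_iz_i=R$.
\end{lemma}
\begin{proof}
Fix $i$, and let $u_\pm$ be the images under $T_\rho$ of the two sections of $f$. Write $u_\pm=\bar u(1\pm M)$, so that $0\le M\le1$. Let $\E_i$ denote expectation with density $\bar u/\mu$. Then $\E_iM=m_i$ and
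\[
 \Ent(T_\rho f)=\Ent\bar u+\mu\E_i\phi(\rho M).
\]
Define $z_i$ by $\ell m_iz_i=\E_i[M\atanh(\rho M)]$. The derivative of $\Ent(T_\rho f)$ in the correlation of coordinate $i$ alone is $\mu\ell m_iz_i$. Hence $\Delta_f'(\rho)=0$ means $\sum_im_iz_i=R$.

Now write $m=m_i$ and $h(x)=\phi(x)-\phi(\rho x)$. The sections have means $\mu_\pm=\mu(1\pm m)$. Direct calculation, using that $\mu g(\mu)$ is a cubic, gives
\begin{align*}
 \tfrac12(\Ent u_++\Ent u_-)&=\Ent(T_\rho f)+\mu\E_ih(M)-\mu\phi(m),\\
 \tfrac12(P_\rho(\mu_+)+P_\rho(\mu_-))&=P_\rho(\mu)-\mu\rho^2\phi(m)+\mu J_\rho(1)\gamma m^2 .
\end{align*}
The hypotheses therefore imply
\begin{equation}
 \theta\,\E_ih(M)\le2s\phi(m)+\kappa\gamma m^2 .
 \label{eq:budget}
\end{equation}

For $z=\atanh(\rho x)/\ell$ we have $r(z)^2=(1-\rho^2)x^2/(1-\rho^2x^2)$ and $xh'(x)-h(x)=-\frac12\log(1-r(z)^2)$. Differentiating $h(x)/x$ then shows that $\theta h(x)=xN(z)$. Jensen's inequality for $N$, with the additional density $M/m$, turns \eqref{eq:budget} into \eqref{eq:A1}.

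Finally,
\[
 \theta h''(x)=\frac{2s}{(1-x^2)(1-\rho^2x^2)}\ge\frac{2s}{(1-\rho^2x^2)^2}
 =\Bigl(\frac{x\atanh(\rho x)}\ell\Bigr)''.
\]
Thus $h$ is convex and $x\atanh(\rho x)/\ell-\theta h(x)$ is concave. Since $\theta h=2s\phi+\theta J_\rho$, Jensen's inequality and \eqref{eq:budget} give both parts of \eqref{eq:A2}.
\end{proof}

We use admissibility only through the next lemma, which is proved in the appendix.

\begin{lemma}[Admissible pairs]\label{lem:adm}
Every admissible pair satisfies the following.
\begin{enumerate}
\item[(i)] $z\le Km$.
\item[(ii)] $z\le m+E_+m/[0.96+s(1.85m^2-0.594)]$.
\item[(iii)] $z\le1-s+s(1+\kappa y_+)m$.
\item[(iv)] If $0<\omega<1$ and $\omega+s(0.06+1.315\omega)+\delta+\kappa\gamma\le1-s$, then $z\le(1-\omega)m$.
\item[(v)] $z\le[s+2.32(1-s)\gamma]m$.
\item[(vi)] If $\gamma\le5/8$, then $z\le[s+(1-s)(\gamma+\max\{0.286,\,0.241+\gamma/10\})]m$.
\end{enumerate}
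\end{lemma}

\section{First-Level Fourier Estimates}
\label{sec:level}

A sum of independent weighted signs with variance one has sixth moment at most $15$. H\"older's inequality therefore gives, for every real $F$,
\begin{equation}
 W(F)\le15^{1/3}\bigl(\E|F|^{6/5}\bigr)^{5/3},\qquad 15^{1/3}<2.467 .
 \label{eq:holder}
\end{equation}

\begin{lemma}[Integer-valued functions]\label{lem:lattice}
Let $F$ be integer-valued, let $D\ge\Var F-W(F)$, and put $b_i=\dist(\widehat F(i),\frac12\mathbb Z)$ and $v=\sum_ib_i^2$.
\begin{enumerate}
\item[(a)] If $i\ne j$ and $b=\min\{b_i,b_j\}$, then $D\ge b(\frac34-2b)$. In particular, $b\ge\frac18$ implies $D\ge\frac1{16}$.
\item[(b)] $D\ge\frac1{16}-\frac1{4\pi}\cos(2\pi\E F)\prod_i\cos(2\pi\widehat F(i))$.
\item[(c)] If $\E F=0$ and $D<\frac1{16}$, then
\[
 D\ge\Gamma(v):=\frac1{32}+\frac1{8\pi}-\frac{e^{-2\pi^2v}}{4\pi},
 \qquad\text{and hence}\qquad D+v<0.176 .
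\]
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), assume $b_i\ge b_j$. The half-difference of $F$ in coordinate $i$ has values in $\frac12\mathbb Z$ and mean $\widehat F(i)$, so its variance is at least $b_i(\frac12-b_i)$. The half-difference in coordinate $j$, averaged over coordinate $i$, has values in $\frac14\mathbb Z$, so its variance is at least $b_j(\frac14-b_j)$. These variances involve disjoint sets of Fourier coefficients of $F$, all of degree at least two. Add them and use $b_j\le b_i\le\frac14$.

Let $Z=\E F+\sum_i\widehat F(i)X_i$ and $C=\cos2\pi Z$. Then $D\ge\E(F-Z)^2\ge\E\dist(Z,\mathbb Z)^2$. The function $(\arccos C)^2$ is a power series in $1-C$ with nonnegative coefficients. Hermite interpolation at $0,0,1$ therefore gives
\[
 \dist(Z,\mathbb Z)^2=\frac{(\arccos C)^2}{4\pi^2}
 \ge\frac1{16}-\frac C{4\pi}+\Bigl(\frac1{4\pi}-\frac1{16}\Bigr)C^2 .
\]
Dropping the last term proves (b).

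For (c), put $\vartheta_i=2\pi b_i$. By (a), we may assume $\vartheta_i<\pi/4$ for $i\ge2$. Using $2C^2=1+\cos4\pi Z$, we obtain
\[
 D\ge\frac1{32}+\frac1{8\pi}-\frac1{4\pi}\Bigl[\prod_i\cos\vartheta_i-\Bigl(\frac12-\frac\pi8\Bigr)\prod_i\cos2\vartheta_i\Bigr].
\]
For $i\ge2$ we have $0\le\cos2\vartheta_i\le\cos\vartheta_i\le e^{-\vartheta_i^2/2}$. The bracket is thus at most $e^{-2\pi^2v}$ if $\vartheta_1\le\pi/4$. For $\vartheta_1\in[\pi/4,\pi/2]$ it suffices to know that $e^{-\vartheta^2/2}-\cos\vartheta\ge-0.108\cos2\vartheta$ on this interval. The left side is convex. Its tangent at $1$, which has value $0.0662\ldots$ and slope $0.2349\ldots$, lies above $0.216(\vartheta-\pi/4)\ge-0.108\cos2\vartheta$. Finally, $\Gamma(v)<\frac1{16}$ forces $v<0.1131$.
\end{proof}

Our main application is to the odd function $F(x)=f(x)-f(-x)$, where $f$ is an indicator with all $m_i\ge0$. In this case we write
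\begin{equation}
 a_i=\widehat F(i)=2\mu m_i,\qquad D=2\mu-\sum_ia_i^2 .
 \label{eq:odd}
\end{equation}
Since $\E F^2=\E|F|\le2\min\{\mu,1-\mu\}$, Lemma~\ref{lem:lattice} applies with this $D$.

Put $\Lambda=1/(2\mu)-1/(64\mu^2)$. If $\mu=(1+t)/8$, then $g=(63-16t+t^2)/24$ and $\Lambda=(3+4t)/(1+t)^2\le3-2t+t^2$. The bound $\log(1+t)\le t-t^2/2+t^3/3$ gives
\begin{equation}
 B-\Lambda\ge0.1448+\tfrac{2c_0}3t-\tfrac{c_0}{24}t^2-\tfrac23t^3 .
 \label{eq:BL}
\end{equation}
The right side is at least $0.1448$ on $[0,\frac12]$. It increases on $[-\frac14,0]$ and exceeds $0.089$ at $-\frac14$.

\begin{lemma}[Small sets]\label{lem:small}
For every indicator, $\sum_im_i^2\le\Lambda$ if $\frac3{32}\le\mu\le\frac3{16}$. Moreover, $\sum_im_i^2\le\Lambda_0:=B-0.088$ if $0<\mu\le\frac3{16}$.
\end{lemma}
\begin{proof}
Reflect coordinates so that $m_i\ge0$. The first claim says $D\ge\frac1{16}$. If it fails, all but one of the $b_i$ are below $\frac18$. Since $a_i\le2\mu\le\frac38$, the same holds for the $a_i$. Hence $\sum a_i^2\le v+(2\mu-\frac14)_+$. This gives $D+v\ge\frac3{16}$, contrary to Lemma~\ref{lem:lattice}(c).

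By \eqref{eq:BL}, the second claim holds for $\mu\ge\frac3{32}$. For smaller $\mu$ we use induction on $n$. Put $m=m_1$, $u=m^2$, and $\Lambda_\pm=\Lambda_0(\mu(1\pm m))$. The triangle inequality for the centroids of the two sections gives
\[
 \sum_im_i^2\le u+\Bigl(\tfrac{1+m}2\sqrt{\Lambda_+}+\tfrac{1-m}2\sqrt{\Lambda_-}\Bigr)^2
 =\Lambda_0+u\,(c_0\gamma-\Phi(u))-V,
\]
where $V=\frac14(1-u)(\sqrt{\Lambda_-}-\sqrt{\Lambda_+})^2$, with $V=0$ if $m=1$. Both $\gamma$ and $\gamma\Lambda_0$ increase on $(0,\frac3{32}]$, so $c_0\gamma\le0.191$ and $c_0\gamma\Lambda_0\le0.68$. If $u\ge0.8$, then $\Phi(u)>0.191$ and we are done.

Let $u\le0.8$. Since $|g'|\le6$, we have $\Lambda_--\Lambda_+\ge3.56\atanh m$. Since $g$ is convex, $\frac12(\Lambda_-+\Lambda_+)\le\Lambda_0-\log(1-u)\le\Lambda_0+2.02u$. Using $\atanh^2m\ge u(1+2u/3)$, we obtain
\[
 V\ge\frac{0.792\,u(1-u)(1+2u/3)}{\Lambda_0+2.02u}\ge1.16\,c_0\gamma\,u(1-u).
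\]
The claim follows from the quadratic inequality $0.191(1.16u-0.16)\le u/6+u^2/15$.
\end{proof}

\section{Proof of the Main Theorem}
\label{sec:main}

\begin{theorem}[Main Theorem]\label{thm:main}
For every $n$, every $A\subseteq\{-1,1\}^n$ of measure $\mu$, and every $0\le\rho\le1$,
\begin{equation}
 \Ent(T_\rho\mathbf 1_A)\le\rho^2\mu\log\frac1\mu
 -\frac23\bigl(\rho^2\log2-\phi(\rho)\bigr)\mu(1-\mu)(5-4\mu).
 \label{eq:main}
\end{equation}
For $0<\rho<1$, equality holds exactly when $A$ is empty or is a subcube of codimension at most two. Consequently, every $Q$ with at most four values satisfies
\begin{equation}
 I(Q(X);Y)\le2\phi(\rho).
 \label{eq:two}
\end{equation}
For $0<\rho<1$, equality in \eqref{eq:two} holds exactly when the cells of $Q$ are four subcubes of codimension two.
\end{theorem}

Inequality \eqref{eq:two} is \eqref{eq:bench} for $k=2$, expressed in nats. We deduce the theorem from the following statement.

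\begin{proposition}\label{prop:sum}
Let $f$ be a nonconstant nondecreasing indicator, other than that of a subcube of codimension one or two. If the pairs $(m_i,z_i)$ are admissible, then $S:=\sum_im_iz_i<R$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $n$; the case $n=0$ is trivial. If \eqref{eq:main} fails, then by Lemma~\ref{lem:sort} some nondecreasing $f$ has a positive gap. The gap vanishes at both endpoints, so it has a positive interior maximum. At that point Lemma~\ref{lem:critical} contradicts Proposition~\ref{prop:sum}. Once \eqref{eq:main} is known, an interior zero of $\Delta_f$ is also a maximum. The same argument and the strictness in Lemma~\ref{lem:sort} then give the equality cases.

We have $\mu P_\rho''(\mu)=-\rho^2+2\gamma J_\rho(1)<0$ for $\rho>0$, because $\gamma\le\frac98$ and $0\le J_\rho(1)\le(L-\frac12)\rho^2$. By \eqref{eq:cells} and Jensen's inequality, $I(Q(X);Y)\le4P_\rho(\frac14)=2\phi(\rho)$. Equality requires four extremal cells of measure $\frac14$.
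\end{proof}

The rest of this section proves Proposition~\ref{prop:sum}, in four ranges of $\mu$.

\subsection{Measures at Most $3/32$}

By Lemma~\ref{lem:small} and Lemma~\ref{lem:adm}(v),(vi), it suffices to show that $\min\{2.32\gamma,\gamma+0.291\}\Lambda_0\le g$.

For $\mu\le\frac1{25}$, monotonicity of $\mu B$ gives $2.32\gamma\Lambda_0\le13.92\,\mu B<3<g$. On $[\frac1{25},\frac3{32}]$, the derivative of $(\gamma+0.291)\Lambda_0-g$ is at least $(6-16\mu)\Lambda_0-6.5-0.582/\mu$. This is positive, since $(6-16\mu)\Lambda_0$ exceeds $21.5$ for $\mu\le\frac1{16}$ and exceeds $16$ for $\mu\le\frac3{32}$. At $\mu=\frac3{32}$ we have $(\gamma+0.291)\Lambda_0<2.794<g$.

\subsection{Measures Between $3/32$ and $3/16$}

Write $\mu=(1+t)/8$ with $-\frac14\le t\le\frac12$. Then $\gamma\le\bar\gamma:=\frac58+\frac t2$. Set
\[
 (\alpha,\zeta)=\begin{cases}(0.25-0.125t,\ 0.048+0.125t),&t\le0,\\(0.25-0.18t,\ 0.048),&t>0.\end{cases}
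\]
The identity
\[
 24(1+t)^2\bigl[g-(\tfrac78+ct)\Lambda\bigr]=t\,[26-72c+(32-96c)t-14t^2+t^3],
\]
with $c=0.375$ for $t\le0$ and $c=0.32$ for $t>0$, gives $g\ge(\bar\gamma+\alpha)\Lambda$. Also $B>(1+\zeta)\Lambda$ by \eqref{eq:BL}. For $t>0$ this uses $\Lambda\le3$. For $t\le0$ it follows from $\zeta\Lambda\le\zeta(3-2.25t)<0.1448+0.262t$.

Put $\xi=(1-s)\alpha+s\zeta$ and $\omega=(1-s)(1-\bar\gamma)-\xi$. Then $(1-\omega)\Lambda<R$. By Lemma~\ref{lem:small}, it suffices to prove $z\le(1-\omega)m$ for admissible pairs.

If $\omega>0$, Lemma~\ref{lem:adm}(iv) and \eqref{eq:channel} give this bound provided that
\[
 \sigma:=\xi-s(0.06+1.315\omega)-0.05\bar\gamma-(0.0756-0.0694s)\ge0 .
\]
Expanding, and writing $p_0=0.143-0.357s+0.227s^2>0$, we find
\[
 \sigma\ge\begin{cases}p_0+|t|(0.15-0.744s+0.328s^2),&t\le0,\\ p_0+t(-0.205+0.6008s-0.4208s^2),&t>0.\end{cases}
\]

Let $t>0$. At $t=\frac12$ the lower bound equals $0.0405-0.0566s+0.0166s^2>0$, so $\sigma>0$ throughout. This covers $\omega>0$. If $\omega\le0$, then $\xi\ge0.16(1-s)+0.048s\ge0.05\bar\gamma+\delta$. This gives $E\le-\omega$, and Lemma~\ref{lem:adm}(i) applies.

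Let $t\le0$. Lemma~\ref{lem:adm}(vi) gives the bound unless $\xi<(1-s)(0.3035+0.05t)$, that is,
\[
 |t|(0.175-0.3s)<0.0535-0.1015s .
\]
In that case $\omega>0$ and $s<0.53$. Moreover, $|t|\le1.21-2.19s$, since
\[
 (1.21-2.19s)(0.175-0.3s)-(0.0535-0.1015s)=0.15825-0.64475s+0.657s^2>0 .
\]
At $|t|=1.21-2.19s$, the lower bound for $\sigma$ equals
\[
 0.3245-1.58574s+2.25324s^2-0.71832s^3 .
\]
This cubic has second derivative greater than $2$ on $[0,0.53]$. At $s=0.45$ its value exceeds $0.0017$ and its slope lies in $(0,0.006)$. It is therefore positive, and so $\sigma>0$.

\subsection{Measures Between $3/16$ and $3/8$}

We first record bounds used here and in the next subsection. We have $2\mu g=1+(1-\frac23\mu)y$. Hence
\[
 2\mu R=1+\tau y,\qquad \tau=(1-s)(1-\tfrac23\mu)+s\tau_B,\qquad
 \tau_B=\frac{4\mu\log(1/\mu)-2L}y-c_0(1-\tfrac23\mu).
\]
The quotient in $\tau_B$ is half the second divided difference of $x\log x$ at $\frac14,\frac12,\mu$, so it decreases. Its values at $\frac3{16},\frac38,\frac12$ are $0.837\ldots$, $0.679\ldots$, $0.613\ldots$. Thus
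\begin{equation}
 \tau_B\le0.52\ \text{on }[\tfrac3{16},\tfrac14],\qquad
 \tau_B\ge0.35\ \text{on }[\tfrac14,\tfrac38],\qquad
 \tau_B\ge0.32\ \text{on }[\tfrac38,\tfrac12].
 \label{eq:tau}
\end{equation}
For $\frac14\le\mu\le\frac12$ we have $0\le y\le\frac18$ and
\begin{equation}
 E\le0.04+\bar\varepsilon+(1-s+\bar\varepsilon)y,\qquad \bar\varepsilon=\min\{0.05,0.114s\}.
 \label{eq:Ebar}
\end{equation}
The right side is piecewise linear in $s$, with a break at $25/57$. Checking $s=0,25/57,1$ gives
\begin{equation}
 K\le1.09\,[1+(0.75-0.43s)y],\qquad K<7/6 .
 \label{eq:K}
\end{equation}

Now let $d=\mu-\frac14\in[-\frac1{16},\frac18]$, so that $2\mu y=d(1-16d^2)$. Suppose that $S\ge R$, and use the notation \eqref{eq:odd}.

\subsubsection{Proximity to a subcube}
Lemma~\ref{lem:adm}(i) gives
\begin{equation}
 K(2\mu-D)\ge2\mu(1+\tau y).
 \label{eq:plain}
\end{equation}
If $d\ge0$, then \eqref{eq:tau} and \eqref{eq:K} imply $D\le0.0826(\frac12+2d)$. If $d<0$, then $\tau\le0.875-0.355s$. For $E\le0$ this yields $D\le\frac78|d|$. For $E>0$, using $\kappa\ge1-s$ and \eqref{eq:channel}, it yields
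\begin{equation}
 D\le(\tfrac12-2|d|)(\varepsilon+\delta)+|d|(0.645s-0.125)_+\le0.0514 .
 \label{eq:Dneg}
\end{equation}
In all cases $D<\frac1{16}$, so $w:=D+v<0.176$ by Lemma~\ref{lem:lattice}(c).

Let $H=\{i:a_i>\frac14\}$ and $Z=\sum_{i\in H}X_i$. Since $a_i\le\frac34$,
\[
 w=2\mu-\E FZ+|H|/4\ge\E(F-Z/2)^2 .
\]
If $H$ is empty, then $w=2\mu$. If $|H|$ is odd, then $w\ge\frac14$. If $|H|\ge6$ is even, then $w\ge\Pr(|Z|\ge4)\ge\frac7{32}$. These cases are excluded. If $|H|=4$, then
\[
 \E FZ\le\min\{\E|Z|,\ \E(|Z|-2)_++2\E|F|\}\le\min\{\tfrac32,\tfrac14+4\mu\},
\]
so $w\ge\max\{2d,\frac14-2d\}$. If $|H|=2$, say $H=\{1,2\}$, then
\[
 q:=1-a_1-a_2\ge\max\{0,-4d\},\qquad w=2d+q\ge2|d| .
\]

When $d<0$, only $|H|=2$ is possible. Then $2|d|\le\min\{b_1,b_2\}<\frac18$, and Lemma~\ref{lem:lattice}(a) gives $D\ge|d|$. Therefore $E>0$ and \eqref{eq:Dneg} holds.

If $w\ge\frac18$, we now have $D\le0.0413+0.0826w$ for either sign of $d$. However, the concave function
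\[
 \Gamma(0.9174w-0.0413)-0.0413-0.0826w
\]
exceeds $0.0007$ at $w=\frac18$ and at $w=0.176$. This contradicts $D\ge\Gamma(v)$. Hence $w<\frac18$ and $H=\{1,2\}$. Also $w>0$, since otherwise $f$ is the indicator of a subcube of codimension two.

\subsubsection{Two bounds on $v$}
The function $F-Z/2$ is integer-valued and has first-level weight $v$. By \eqref{eq:holder},
\begin{equation}
 v\le2.467w^{5/3}\le0.617w,\qquad D\ge D_0(w):=w-2.467w^{5/3}.
 \label{eq:vw}
\end{equation}
The function $D_0$ is concave, with
\begin{equation}
 D_0(0.055)>0.0353,\quad D_0(0.063)>0.0383,\quad D_0(0.075)>0.042,\quad D_0(\tfrac18)>0.0479 .
 \label{eq:D0}
\end{equation}

Put $\beta=b_1^2+b_2^2\ge q^2/2$, so that $a_1^2+a_2^2=2\mu-w+\beta\le2\mu$. Apply Lemma~\ref{lem:adm}(iii) to coordinates $1,2$ and Lemma~\ref{lem:adm}(i) to the others:
\[
 4\mu^2S\le2\mu(1-s)(1-q)+s(2\mu-w+\beta)+2\mu s\kappa y_++K(v-\beta).
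\]
Since $S\ge R$, $K\ge1$, and $2\mu+q/2\ge\frac12$, it follows that
\begin{equation}
 Kv\ge(1-s)q/2+sw+2\mu(\tau y-s\kappa y_+).
 \label{eq:key}
\end{equation}

\subsubsection{The case $d<0$}
Here $K\le1.09-2(1-s)|d|$, and \eqref{eq:key} gives
\[
 Kv\ge\tfrac12(1+s)w-(0.645s-0.125)|d|,\qquad |d|\le w/2 .
\]
If $s\le\frac38$, then \eqref{eq:Dneg} and $\varepsilon+\delta\le0.04+0.114s$ give $D\le0.0414$. Thus $w<0.075$ by \eqref{eq:D0}, and $Kv<0.48w$. But the right side above is at least $w/2$.

If $s\ge\frac38$, substitute the upper bounds for $K$ and $v$. Both sides are then affine in $|d|$, so it suffices to refute the inequality at the endpoints. At $|d|=0$ it requires $1.09\cdot0.617\ge(1+s)/2$. At $|d|=w/2$ it requires $(0.965+0.125s)\,0.617\ge0.5625+0.1775s$, since $[1.09-(1-s)w]w^{2/3}$ increases on $[0,\frac18]$. Both requirements fail.

\subsubsection{The case $d\ge0$}
Now $d\le w/2<\frac1{16}$, so $y\le\min\{w,\frac3{32}\}$ and $\tau\ge0.79-0.44s$.

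If $s\le0.15$, then \eqref{eq:Ebar} and \eqref{eq:plain} give $D\le0.0271+0.29d\le0.0271+0.145w$. By \eqref{eq:D0}, $w<0.055$. Hence $K\le1.105$ and $Kv<0.395w$.

If $s\ge0.15$, put $E'=0.074+(0.7-0.44s)y$. Then
\[
 E\le(0.96+0.59s)E',\qquad E\le E'+0.026 .
\]
Indeed, the right sides are concave in $s$, so one checks \eqref{eq:Ebar} at $s=0.15,25/57,1$ and $y=0,\frac3{32}$. We have $(m_1+m_2)/2=(1-q)/(1+4d)\ge0.8$, and the function $u/[0.96+s(1.85u-0.594)]$ is concave. Lemma~\ref{lem:adm}(ii) and Jensen's inequality therefore give $m_1z_1+m_2z_2\le(1+E')(m_1^2+m_2^2)$. Thus $4\mu^2S\le(1+E')(2\mu-D)+0.026v$, and
\[
 1.074D\le2\mu(0.074-0.09y)+0.026v\le0.037+0.049w .
\]
By \eqref{eq:D0}, $w<0.063$. Hence $K\le1.129$ and $Kv<0.442w$.

In both cases $d\le0.0315$. Therefore $2\mu y\ge0.984d$ and $\tau-s\kappa\ge0.812-1.512s+s^2>0$. Now \eqref{eq:key} and $w=2d+q$ give
\[
 Kv\ge w\min\{\tfrac12,\ 0.399+0.256s+0.492s^2\}.
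\]
The right side is at least $0.399w$, and at least $0.448w$ when $s\ge0.15$. This is a contradiction.

\subsection{Measures at Least $3/8$}

The cubic $L\mu g$ interpolates $\mu\log(1/\mu)$ at $0,\frac14,\frac12,1$. The latter function has negative fourth derivative, so $B\ge g$ on $[\frac12,1]$. On this interval, therefore, $R\ge g$, and also $K\le1.09$. If $\mu\ge0.54$, then $W(F)\le2(1-\mu)$ gives
\[
 S\le1.09\,\frac{1-\mu}{2\mu^2}<g,
\]
because $\mu^2(5-4\mu)>0.82$.

Let $\frac38\le\mu\le0.54$, and suppose that $S\ge R$. Then $KW(f)\ge\mu^2R$. We claim that
\begin{equation}
 \Var f-W(f)<\tfrac1{16}.
 \label{eq:def}
\end{equation}
For $\mu\ge\frac12$, this follows from $\mu^2g\ge\frac14$. For $\mu\le\frac12$, failure of \eqref{eq:def} would give, by \eqref{eq:tau} and \eqref{eq:K},
\[
 \frac{2KW(f)}\mu\le2K\Bigl(1-\mu-\frac1{16\mu}\Bigr)
 \le K\bigl(\tfrac{11}{12}-(\mu-\tfrac38)\bigr)
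 <1+(0.75-0.43s)y-(\mu-\tfrac38)\le2\mu R .
\]

Let $\widehat f(1)$ be the largest coefficient. In this subsection put $w=\frac12-\widehat f(1)$ and $d=\frac12-\mu$. Then $|d|\le w$, and $\widehat f(i)\le w$ for $i\ge2$. Also $w>0$, since $f$ is not the indicator of a half-cube. As $\cos2\pi\mu<0$, Lemma~\ref{lem:lattice}(b) and \eqref{eq:def} give $w<\frac14$. Part (a) then gives $\widehat f(i)<\frac18$ for $i\ge2$.

Let $\bar f$ be the average of $f$ over coordinate $1$, and put $U=W(\bar f)$. The function $\bar f-\frac12$ equals $\pm\frac12$ with probability $2w$ and vanishes otherwise. Hence, using \eqref{eq:holder},
\[
 \Var\bar f=\frac w2-d^2,\qquad U\le1.958w^{5/3},\qquad
 \Var f-W(f)=w(\tfrac12-w)+\Var\bar f-U .
\]
Lemma~\ref{lem:lattice}(b), applied to $2\bar f$, gives $4(\Var\bar f-U)\ge\frac1{16}-e^{-8\pi^2U}/(4\pi)$. Thus
\begin{equation}
 U<0.03\qquad\text{or}\qquad U\le w/2-d^2-0.0137 .
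 \label{eq:dich}
\end{equation}
If $w\ge\frac2{15}$, the first alternative implies the second, and the second contradicts \eqref{eq:def}. So $w<\frac2{15}$.

Suppose that $d\ge0$. Then $y\ge d$ and $\tau\ge0.32$, so $\mu^2R\ge\mu/2+0.06d$. On the other hand, $z_1\le1$ and \eqref{eq:K} give $\mu^2S\le\mu(\frac12-w)+\frac76U$. Hence
\[
 \tfrac76U\ge(\tfrac12-d)w+0.06d .
\]
If $w\le0.08$, the left side is below $0.43w$ and the right side is at least $0.48w$. If $w\ge0.08$, the right side is at least $0.0375$, so $U>0.03$. Then \eqref{eq:dich} gives
\[
 0\le\tfrac2{15}(\tfrac1{12}+d)-\tfrac76d^2-0.0159-0.06d,
\]
which is false for every $d$.

Finally, suppose that $d<0$. From $KW(f)\ge\frac14$ we get
\[
 w-w^2-1.958w^{5/3}\le\tfrac14(1-1/K).
\]
The left side is concave. It exceeds $0.0137$ at $w=0.016$, and exceeds $0.0208$ at $w=0.026$ and $w=\frac2{15}$. Thus $w<0.026$ and $KU<0.188w$. If $s\le0.15$, then $K\le1.0571$, so $w<0.016$ and $KU<0.132w$.

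However, $\mu R\ge\mu g\ge\frac12-0.72|d|$. Lemma~\ref{lem:adm}(iii) for coordinate $1$ therefore gives
\[
 KU\ge\mu(w-0.72|d|)+s(\tfrac12-w)(w+|d|)\ge(0.14+0.474s)w .
\]
This contradicts the preceding bounds both for $s\le0.15$ and for $s\ge0.15$. Proposition~\ref{prop:sum} is proved.\hfill$\square$

\section{Vector-Valued Quantization: Counterexamples from Seven Bits}
\label{sec:seven}

The counterexamples of~\cite{MB} shorten a Hamming code and resolve decoding ties toward one coordinate. We apply the same idea to a nonlinear code.

\begin{theorem}\label{thm:seven}
There is a quantizer $Q:\mathbb F_2^{14}\to\mathbb F_2^7$ that violates \eqref{eq:bench} for every $\frac38\le p<\frac12$. Hence \eqref{eq:bench} fails for every $k\ge7$.
\end{theorem}
\begin{proof}
Nordstrom and Robinson~\cite{NR} constructed a code $\mathcal C\subset\mathbb F_2^{15}$ with $256$ words and minimum distance $5$. We first recall its local structure, which is that of a nearly perfect code~\cite{GS}.

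Fix $c\in\mathcal C$. Call the support of $c+c'$ a \emph{block} of $c$ when $c'\in\mathcal C$ is at distance $5$. Call a triple \emph{free} if it lies in no block. Two blocks share at most two points, so each pair lies in at most four blocks and in at least one free triple. Thus $c$ has at least $35$ free triples. Flipping a free triple gives a word at distance exactly $3$ from $\mathcal C$.

There are $2^{15}-256\cdot121=1792$ words at distance at least $3$ from $\mathcal C$. Each has at most five codewords at distance $3$, since the corresponding triples are disjoint. As $256\cdot35=5\cdot1792$, equality holds throughout. So each pair lies in exactly four blocks and one free triple. Each of the $1792$ words has five nearest codewords, whose triples partition the coordinates.

Let $\mathcal C_0,\mathcal C_1$ consist of the codewords with last bit $0,1$. Identify $\mathbb F_2^{14}$ with the words whose last bit is $0$. We define $Q:\mathbb F_2^{14}\to\mathcal C_0$ on four classes, calling the support of $x+Q(x)$ the error.
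\begin{enumerate}
\item For each $c\in\mathcal C_0$, send the $106$ words within distance $2$ to $c$. Their errors have total size $196$, and $14$ of them contain coordinate $1$.
\item For each $c\in\mathcal C_1$, one word differs from $c$ on $\{15\}$. Decode it by a block of $c$ through $\{1,15\}$. The error has size $4$ and contains $1$.
\item For each $c\in\mathcal C_1$, fourteen words differ from $c$ on a pair $\{j,15\}$. Decode each by a block through that pair, containing $1$ whenever possible. The errors have size $3$, and $12$ of them contain $1$.
\item For each $c\in\mathcal C_1$, seven words differ from $c$ on a free triple containing $15$. Their other four nearest codewords lie in $\mathcal C_0$. The errors have size $3$, and for six of the words we can choose an error containing $1$.
\end{enumerate}
These classes partition $\mathbb F_2^{14}$. Hence $106|\mathcal C_0|+22|\mathcal C_1|=2^{14}$, which gives $|\mathcal C_0|=|\mathcal C_1|=128$.

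Coordinate $1$ is in error with probability $33/128$. The other thirteen error probabilities sum to $230/128$. The bound $H(Y\mid Q)\le\sum_jH(Y_j+Q_j)$ and convexity of $\phi$ give
\[
 I(Q(X);Y)\ge\phi\bigl(\tfrac{31}{64}\rho\bigr)+13\,\phi\bigl(\tfrac{301}{416}\rho\bigr).
\]
Here
\[
 \Bigl(\frac{31}{64}\Bigr)^2+13\Bigl(\frac{301}{416}\Bigr)^2=\frac{374897}{53248}>7.04,\qquad
 \Bigl(\frac{31}{64}\Bigr)^4+13\Bigl(\frac{301}{416}\Bigr)^4>3.6 .
\]
The power series of $\phi$ now yields, for $0<\rho\le\frac14$,
\[
 I(Q(X);Y)-7\phi(\rho)\ge0.02\rho^2-\frac{3.4}{12}\rho^4-\frac{7\rho^6}{30(1-\rho^2)}>0 .
\]
Appending fresh coordinates covers $k>7$.
\end{proof}

\section{Conclusion}

Coordinate projections are optimal for one and two output bits at every noise level, and they can be beaten from seven bits onward. We have not decided \eqref{eq:bench} for $3\le k\le6$. For eight cells, Theorem~\ref{thm:main} gives $I(Q(X);Y)\le8P_\rho(\frac18)\le3.145\,\phi(\rho)$, which is within five percent of the three-coordinate value. Reaching the constant $3$ by this method would require a profile that is also sharp at measure $\frac18$, together with first-level estimates for smaller sets that are more accurate than Lemma~\ref{lem:small}.

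\section*{Generative AI Disclosure}

This paper was written by an AI system. Its numerical comparisons have not been machine-verified.

\appendices
\section{Scalar Inequalities}

\subsection{Channel Parameters}

The three bounds on $\delta$ in \eqref{eq:channel} come from the tangents to $s\log(1/s)$ at $1/e$, $1$, and $0.7$.

For $j\ge1$, let $\pi_j=s\rho^{2j}/(2j+1)$, so that $\sum_j\pi_j=1-s$. Let $U_j$ have density $(2j+1)x^{2j}$ on $[0,1]$. With $u=m^2$, the power series of $\phi$ gives
\begin{equation}
 \begin{aligned}
 \frac{\atanh(\rho m)}{\ell m}&=s+\sum_j\pi_ju^j,\\
 \frac{\theta J_\rho(m)}{m^2}&=s\sum_{i\ge j\ge1}\frac{\rho^{2j}u^i}{(2i+1)(i+1)}
 =\sum_j\pi_ju^j\,\E\frac{2(1-U_j)}{1-uU_j^2}.
 \end{aligned}
 \label{eq:series}
\end{equation}
Taking $m=1$ shows that $\varepsilon=\sum_j\pi_j\eta_j$, where $\eta_j=\E[(1-U_j)/(1+U_j)]$. We have $\eta_1=6L-4<0.159$ and $\eta_2=10L-\frac{41}6<0.0982$. The variable $-\log U_j$ is exponential with rate $2j+1$. The bounds $x-x^3/3\le\tanh x\le x$ therefore give
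\begin{equation}
 \frac{0.195}j\le\eta_j\le\frac1{4j+2}\qquad(j\ge2).
 \label{eq:eta}
\end{equation}
Hence $\varepsilon\le0.159(1-s)$. Next, $\sum_j\eta_j/(2j+1)=\frac32-2L$ gives $\varepsilon\le0.114s$. Finally, the sum $\sum_j(\eta_j-0.05)_+/(2j+1)$ has at most four nonzero terms and is less than $0.05$. Since $\varepsilon-0.05=\sum_j\pi_j(\eta_j-0.05)-0.05s$, we get $\varepsilon\le0.05$.

\subsection{Proof of Lemma~\ref{lem:adm}(i), (ii), and (iv)}

We first prove
\begin{equation}
 N(z)\ge s\psi(z)+(1-s-\delta)z .
 \label{eq:Nlow}
\end{equation}
Since $zr'(z)/r(z)=\ell z\coth(\ell z)\le1/s$, we have $r(z)\ge z^{1/s}$. Termwise integration gives $N(z)\ge z+sz\Phi(z^{2/s})$.

The coefficients of $u\Phi'(u)$ decrease, and $\log(1/u)\le(1-u)/\sqrt u$. With $x=\sqrt u$, it follows that
\[
 u\log(1/u)\Phi'(u)\le\frac x6-\frac{x^3}{30}-\frac{11x^5}{420}-\frac{23x^7}{1260}\le0.108 ,
\]
where the last step uses the tangent at $x=0.8$. Integrating the derivative of $a\mapsto\Phi(z^{2a})$ over $[1,1/s]$ yields $\Phi(z^2)-\Phi(z^{2/s})\le0.108\log(1/s)$. This proves \eqref{eq:Nlow}.

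Suppose $z>m$. By \eqref{eq:A1} and \eqref{eq:Nlow} at $m$, we have $z-m\le N(z)-N(m)\le Em$, which proves (i). Using \eqref{eq:Nlow} at $z$ instead, together with convexity of $\psi$, gives
\[
 (z-m)\bigl[1-\delta+s(\lambda(m^2)-1)\bigr]\le Em .
\]
The tangent to $\lambda$ at $0.64$ shows that $\lambda(u)-1\ge1.85u-0.594$ on $[0,1)$. This proves (ii).

For (iv), the nonnegative coefficients of $\psi$ and its tangent at $0.93$ give
\[
 \psi(m)-\psi((1-\omega)m)\le m[\psi(1)-\psi(1-\omega)]\le m(0.06+2.315\omega).
\]
Under the hypothesis of (iv), \eqref{eq:Nlow} then yields $N((1-\omega)m)\ge s\psi(m)+\kappa\gamma m\ge N(z)$.

\subsection{Proof of Lemma~\ref{lem:adm}(iii)}

The inverse $Z$ of $r$ is concave, with $Z'(x)=s[1-\rho^2(1-x^2)]^{-1/2}$. Writing $r=r(z)$, we obtain $z\le1-s+sr$ and
\[
 N(z)=s\psi(r)+\int_0^r\lambda(x^2)(Z'(x)-s)\,dx .
\]
The integrand is the product of the nonnegative decreasing functions $(1-x^2)\lambda(x^2)$ and $(Z'(x)-s)/(1-x^2)$. Its integral over $[0,1]$ is $N(1)-2Ls=\kappa$, because $N(1)=\theta(L-\phi(\rho))$. Hence $N(z)\ge s\psi(r)+\kappa r$. By \eqref{eq:A1}, $\psi'\ge1$, and $s+\kappa\ge1$, we conclude that $r\le(1+\kappa y_+)m$.

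\subsection{Proof of Lemma~\ref{lem:adm}(v) and (vi)}

Replacing $\rho^{2j}$ by $\rho^{2i}$ in the double sum in \eqref{eq:series} shows that $\sum_j\pi_ju^j\le2\theta J_\rho(m)/m^2$. Thus \eqref{eq:A2} gives $z\le(s+2\kappa\gamma)m$. Since $\kappa\le1.16(1-s)$, this proves (v).

By \eqref{eq:A2} and \eqref{eq:series},
\[
 \frac zm\le s+\sum_j\pi_j(\gamma+\gamma\eta_j+H_j),\qquad
 H_j=u^j\,\E\Bigl[1-\frac{2(1-U_j)}{1-uU_j^2}\Bigr].
\]
For (vi), it suffices to show that $H_j+\gamma\eta_j\le\max\{0.286,\,0.241+\gamma/10\}$. For $j=1$, the tangent at $u=\frac23$ gives
\[
 H_1\le\frac u2-\frac{u^2}5-\frac{3u^3}{28}-\frac{u^4}{15}\le0.204,
\]
which is enough when $\gamma\le\frac58$.

Let $j\ge2$, and write $m=e^{-a}$ and $U_j=e^{-b}$. Then
\[
 1-\frac{2(1-U_j)}{1-uU_j^2}+\frac{1-U_j}{1+U_j}
 =\frac{2U_j}{1+U_j}\cdot\frac{\sinh a}{\sinh(a+b)}\le e^{-b/2}\frac a{a+b}.
\]
The function $A(x)=\int_0^\infty e^{-t}x/(x+t)\,dt$ is concave, with $A(\frac12)=0.46145\ldots$ and $A'(\frac12)=3A(\frac12)-1$. Hence $A(x)\le0.27+0.385x$. With $x=2ja$, \eqref{eq:eta} gives
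\begin{align*}
 H_j&\le e^{-x}\Bigl[\frac{4j+2}{4j+3}A\bigl((2j+\tfrac32)a\bigr)-\eta_j\Bigr]\\
 &\le e^{-x}\bigl[0.27-1.24\eta_j+(0.385+0.99\eta_j)x\bigr].
\end{align*}
The last expression is affine in $\eta_j\in[0,0.1]$. Since $e^{-x}(\alpha+\beta x)\le\beta e^{\alpha/\beta-1}$ for $\beta>0$, it is at most $0.286$ at $\eta_j=0$ and at most $0.241$ at $\eta_j=0.1$. This proves (vi).\hfill$\square$

\end{document}
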